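# Local Bi-Hamiltonian Structures of Generalized Manin–Radul Super KdV and Constrained Super KP Hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second Hamiltonian structure of the generalized Manin–Radul super KdV hierarchy, obtained by Tu and Shaw, contains single and double integrals. We remove them, in every order, at the cost of one odd integration constant. An explicit differential substitution, which keeps the number of superfields, gives a hierarchy with two compatible local Poisson brackets. The construction extends to the rational reductions of the even order super KP hierarchy. In the Manin–Radul case we also prove that the local Poisson algebra is freely generated by primary fields, has central charge zero, and contains no super Virasoro generator.

## I. Introduction

Supersymmetric integrable hierarchies are tied to conformal field theory through their Poisson brackets. Locality matters here: a local bracket is the classical form of an operator product algebra, and it makes sense for periodic fields. For the Manin–Radul super KdV (MR sKdV) hierarchy [1], the known formulations do not make both Hamiltonian structures local.

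The bi-Hamiltonian structure of the MR sKdV equation was found in [2,3]. Tu and Shaw [4] constructed the second structure $\Theta$ for the generalized MR sKdV hierarchy of any order and for the constrained super KP (csKP) hierarchy. It is nonlocal, and two ways around this are known. One may keep the two subleading coefficients of the Lax operator, which gives local brackets but adds two superfields [3,5]. Or one may pass to the Inami–Kanno variables [6,4], where the second structure is local but the first is nonlocal already in the lowest case [2]. Tu and Shaw also left open whether $\Theta$ has a super Virasoro generator, and how the coefficients decompose into primary fields. We know of no later solution.

This paper proves the following for a Lax operator of any order $2n\ge4$.

1. The bracket $\Theta$ is local on the kernel $\mathcal W$ of one odd derivation. No field outside $\mathcal W$ has a local bracket with the stress tensor (Theorem 1).
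2. After one field is inverted, $\mathcal W$ has $2n-2$ explicit free generators. In these variables the hierarchy has **two local Poisson structures and no additional fields** (Theorem 2). The same holds for all rational Lax operators $B^{-1}A$ of positive even order (Theorem 3).
3. The algebra $\mathcal W$ has a free set of primary generators, but no super Virasoro generator (Theorems 4 and 5). This settles the questions of [4] for the generalized MR sKdV hierarchy.

Our strategy is to impose only the first class constraint and to keep its gauge freedom, instead of fixing the gauge by an integral:
$$(K,J)\ \longrightarrow\ (\mathcal W,\{\,,\}_1,\{\,,\}_2)\ \longrightarrow\ (\varphi_k,b_k,z).$$
The Jacobi identity is then inherited from a local bracket. Local algebras of invariants are familiar from coset constructions. De Boer, Fehér and Honecker [7] found that their polynomial versions are typically neither finitely nor freely generated, so the free generators in the second step are essential.

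Section II fixes the notation and Sec. III carries out the reduction. Section IV treats the hierarchies and Sec. V their conformal properties. Examples are given in Sec. VI and remarks in Sec. VII. The Appendix proves Theorem 5.

## II. Supersymmetric Gelfand–Dickey brackets

Let $D=\partial_\theta+\theta\partial$, so that $D^2=\partial$. For a super pseudodifferential operator $P=\sum p_iD^i$, let $P_+$ and $P_-$ be the parts with $i\ge0$ and $i<0$. Put
$$\operatorname{sres}P=p_{-1},\qquad \operatorname{res}P=p_{-2},\qquad \operatorname{Str}P=\int_B\operatorname{sres}P,\qquad \int_B=\int dx\,d\theta .$$
Then $\operatorname{Str}PQ=(-1)^{|P||Q|}\operatorname{Str}QP$.

Superfields take values in a Grassmann algebra. We smear a field $f$ with a compactly supported test superfield $\epsilon$, of the parity that makes $\int_B\epsilon f$ even. Thus only even functionals occur. A bracket is *local* on an algebra of fields if, for all $f,g$ in it,
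$$\Big\{\int_B\epsilon f,\int_B\epsilon' g\Big\}=\int_B\sum_i(D^i\epsilon)\,\epsilon' c_i \tag{2.1}$$
with finitely many $c_i$ in the same algebra.

We use the following theorem of Figueroa-O'Farrill and Ramos [8]. On the monic homogeneous superdifferential operators $K$ of any fixed order, define gradients by $\delta F=\operatorname{Str}(\delta K\,X_F)$. Then
$$\{F,G\}=\operatorname{Str}\big(J_K(X_F)X_G\big),\qquad J_K(X)=(KX)_+K-K(XK)_+ \tag{2.2}$$
is local, antisymmetric and satisfies the Jacobi identity. The overall sign is chosen so that $F$ generates $\delta K=J_K(X_F)$.

Fix $n\ge2$, and let $\mathcal M$ be the space of operators $K=D^{2n}+\sum_{i=0}^{2n-1}V_iD^i$. Shifting $K$ by a constant gives
$$J_{K+\lambda}(X)=J_K(X)+\lambda\big([X_+,K]+[K,X]_+\big), \tag{2.3}$$
and hence a pencil of Poisson brackets $\{\,,\}_2+\lambda\{\,,\}_1$.

Let $\mathcal N\subset\mathcal M$ be defined by $V_{2n-1}=0$, and $\mathcal S\subset\mathcal N$ by $V_{2n-2}=0$. The generalized MR sKdV hierarchy lives on $\mathcal S$:
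$$L=\partial^n+\sum_{k=0}^{n-2}(a_k+\varphi_kD)\partial^k,\qquad \frac{dL}{dt_j}=[(L^{j/n})_+,L]. \tag{2.4}$$
The $a_k$ are even and the $\varphi_k$ are odd. We abbreviate
$$a=a_{n-2},\qquad \varphi=\varphi_{n-2}=\zeta+\theta T,\qquad \rho=D\varphi .$$

The Hamiltonian map of Ref. [4], Eq. (4.7), can be written as
$$\Theta(X)=J_L(X)+[c+\sigma D,L],\qquad
\sigma=\frac1n\int^x\operatorname{sres}[X,L],\quad c=\frac1n\int^x\big(\operatorname{res}[X,L]-2\sigma\varphi\big), \tag{2.5}$$
where we take $\int^x=\frac12(\int_{-\infty}^x-\int_x^\infty)$. It is tangent to $\mathcal S$ because, up to order $D^{2n-3}$,
$$\begin{aligned}J_L(X)&=\operatorname{sres}[X,L]\,D^{2n-1}+\operatorname{res}[X,L]\,D^{2n-2}+\cdots,\\ [c+\sigma D,L]&=-n\sigma_xD^{2n-1}-(nc_x+2\sigma\varphi)D^{2n-2}+\cdots .\end{aligned} \tag{2.6}$$
The first structure on $\mathcal S$ is obtained from (2.5) by the shift $L\to L+\lambda$.

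## III. A local reduction

Let $\mathcal A$ be the algebra generated by the $a_k$, the $\varphi_k$, their $D$-derivatives and $\rho^{-1}$. Everything in this section also holds without $\rho^{-1}$. Define an odd derivation $q$ and its kernel by
$$qa_k=\varphi_k,\qquad q\varphi_k=0,\qquad qD=-Dq,\qquad \mathcal W=\ker q\subset\mathcal A. \tag{3.1}$$

A gauge transformation is a map $K\to e^cKe^{-c}$, with $c$ an even superfield. It preserves $\mathcal N$. It replaces $D$ by $D-\chi$ and $\partial$ by $\partial-(D\chi)$, where $\chi=Dc$. We denote the result by $K^\chi$. On $\mathcal N$ we have
$$V_{2n-2}\to V_{2n-2}-nD\chi,\qquad V_{2n-3}\to V_{2n-3}.$$
A constant $\chi$ preserves $\mathcal S$ and acts there by $f\to f+\chi\,qf$.

**Lemma.** *Restriction to $\mathcal S$ identifies the gauge invariant local fields on $\mathcal N$ with $\mathcal W$.*

*Proof.* For $K\in\mathcal N$ choose $\chi$ with $nD\chi=V_{2n-2}$. Then
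$$K^\chi=\sum_k\big(V_{2k}+V_{2k+1}(D-\chi)\big)\big(\partial-V_{2n-2}/n\big)^k\in\mathcal S,$$
where $V_{2n}=1$ and $V_{2n\pm1}=0$. The coefficients of $K^\chi$ are polynomials in $\chi$, the $V_i$ and the derivatives of the $V_i$. The formula shows that $\partial_\chi a_k=\varphi_k$ and $\partial_\chi\varphi_k=0$. Also, $\partial_\chi$ anticommutes with $D$. Hence
$$\partial_\chi f(K^\chi)=(qf)(K^\chi).$$
If $qf=0$, then $\hat f(K)=f(K^\chi)$ is a local function of $K$ alone. It is gauge invariant because $(K^{\chi'})^{\chi-\chi'}=K^\chi$.

Conversely, every gauge orbit meets $\mathcal S$, so an invariant is determined by its restriction. That restriction is invariant under constant $\chi$, so $q$ kills it. ∎

**Theorem 1.** *(i) The pencil defined by (2.5) restricts to a pencil of local Poisson brackets on $\mathcal W$.*

*(ii) A field $f\in\mathcal A$ has a local $\Theta$-bracket with $T$ if and only if $f\in\mathcal W$.*

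*Proof.* We first reduce the pencil (2.3). The functional $\int_BcV_{2n-1}$ has gradient $D^{-2n}c$. For every $\lambda$ it generates the gauge variation
$$J_{K+\lambda}(D^{-2n}c)=[c,K]. \tag{3.2}$$

Let $F$ be a smeared element of $\mathcal W$. Let $\hat F$ be any extension to $\mathcal M$ of the corresponding invariant on $\mathcal N$. By (3.2), $\{\hat F,V_{2n-1}\}$ vanishes on $\mathcal N$, so the Hamiltonian vector field of $\hat F$ is tangent to $\mathcal N$. Consequently, for any functional $H$, the restriction of $\{\hat F,H\}$ to $\mathcal N$ depends only on $H|_{\mathcal N}$. By antisymmetry, $\{\hat F,\hat G\}|_{\mathcal N}$ is independent of both extensions.

Conjugation by $e^c$ preserves $P_\pm$ and $\operatorname{Str}$, so it preserves the pencil. Thus $\{\hat F,\hat G\}|_{\mathcal N}$ is gauge invariant. The test superfields are arbitrary, so its coefficients in (2.1) are gauge invariant too, and the Lemma places them in $\mathcal W$. Iterated reduced brackets are restrictions of iterated brackets on $\mathcal M$. This proves the Jacobi identity for every $\lambda$.

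Next we compare the reduced bracket with $\Theta$. Choose $\hat F$ independent of $V_{2n-1}$. At $L\in\mathcal S$ its gradient is
$$\hat X_F=X_F-D^{1-2n}\sigma_F,$$
where $X_F$ is the gradient along $\mathcal S$, and the odd field $\sigma_F$ is local and compactly supported. Both $(LD^{1-2n}\sigma_F)_+$ and $(D^{1-2n}\sigma_FL)_+$ equal the operator $(D\sigma_F)-\sigma_FD$. Therefore
$$J_L(\hat X_F)=J_L(X_F)+[\sigma_FD-(D\sigma_F),L].$$
By (2.6), tangency to $\mathcal N$ means that $n\,\partial\sigma_F=\operatorname{sres}[X_F,L]$. So $\sigma_F$ is the $\sigma$ of (2.5), and $\Theta(X_F)$ differs from $J_L(\hat X_F)$ by a gauge variation. Since $\Theta(X_F)$ is tangent to $\mathcal S$ and $\hat G$ is invariant,
$$\operatorname{Str}\big(\Theta(X_F)X_G\big)=\operatorname{Str}\big(\Theta(X_F)\hat X_G\big)=\operatorname{Str}\big(J_L(\hat X_F)\hat X_G\big).$$
The same argument applies to $L+\lambda$. This proves (i).

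Since $T$ is a component of $\varphi\in\mathcal W$, the "if" part of (ii) follows. For the converse take $F=\int_B\varepsilon\varphi=\int\varepsilon T\,dx$, with $\varepsilon=\varepsilon(x)$. Then $X_F=\partial^{1-n}\varepsilon$, and
$$\operatorname{sres}[X_F,L]=0,\qquad \operatorname{res}[X_F,L]=\tbinom n2\varepsilon_{xx}+\theta\zeta\varepsilon_x .$$
To the right of the support of $\varepsilon$, Eq. (2.5) is therefore a gauge variation with constant $\chi$. It gives
$$\Big\{\int\varepsilon T,\ f\Big\}_2=\frac1{2n}\Big(\int\zeta\varepsilon_x\,dx\Big)\,qf .$$
A local bracket must vanish there. The fields inside and outside the support can be chosen independently, so $qf=0$. ∎

Integrating the term containing $c$ by parts gives an explicit local formula. With $r_F=\operatorname{res}[X_F,L]$,
$$\{F,G\}_2=\operatorname{Str}\big(J_L(X_F)X_G\big)+\int_B\big(r_F\sigma_G-\sigma_Fr_G-n\sigma_FD^3\sigma_G-2\sigma_F\varphi\sigma_G\big). \tag{3.3}$$

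## IV. Generalized MR sKdV and constrained sKP hierarchies

### A. Generalized MR sKdV hierarchy

We now construct coordinates in which $q$ is a translation. Put
$$\nabla=\rho^{-1}D,\qquad R=\nabla+\varphi(1-\nabla^2),$$
and
$$w=Ra,\qquad z=Dw,\qquad b_k=a_k+w\varphi_k\quad(0\le k\le n-3). \tag{4.1}$$

**Theorem 2.** *With $\rho$ inverted, $\mathcal W$ is freely generated by the $2n-2$ superfields $\varphi_0,\dots,\varphi_{n-2},b_0,\dots,b_{n-3},z$. The flows (2.4) close on these fields and are bi-Hamiltonian with respect to two compatible local brackets:*
$$\frac{df}{dt_j}=\{H_j,f\}_2=\{H_{j+n},f\}_1,\qquad H_j=\frac nj\operatorname{Str}L^{j/n},\qquad f\in\mathcal W. \tag{4.2}$$
*The original hierarchy is the potential form of this one, with the single odd potential $w$.*

*Proof.* The odd derivation $\nabla$ sends $\varphi$ to $1$. As operators, therefore,
$$\nabla\varphi+\varphi\nabla=1,\qquad \nabla^2\varphi=\varphi\nabla^2,\qquad \varphi^2=0.$$
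It follows that
$$R^2=\nabla^2+(\nabla\varphi+\varphi\nabla)(1-\nabla^2)=1.$$
Hence $(\varphi_k,a_k)\to(\varphi_k,b_k,w)$ is an invertible differential substitution. Its inverse is $a=Rw$, $a_k=b_k-w\varphi_k$.

Since $q\varphi=q\rho=0$, the derivation $q$ anticommutes with $R$. Also, $R$ sends the field $\varphi$ to $1$. Thus
$$qw=-1,\qquad qb_k=0,\qquad qz=0 .$$
In the new coordinates $q=-\partial/\partial w$, where all derivatives of $w$ are held fixed. Its kernel is freely generated by the stated fields, and $\mathcal A=\mathcal W\oplus w\mathcal W$.

The flows commute with constant gauge transformations, so they commute with $q$ and preserve $\mathcal W$. Moreover $q(dw/dt_j)=0$. Hence $Dw$ and all $dw/dt_j$ lie in $\mathcal W$, and $w$ is recovered by a quadrature, up to an odd constant.

Finally, $\operatorname{sres}K^{j/n}$ is gauge invariant, and $\frac nj\operatorname{Str}K^{j/n}$ has gradient $K^{j/n-1}$. By (2.3),
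$$J_{K+\lambda}(K^{j/n-1})=[(K^{j/n})_+,K]+\lambda[(K^{j/n-1})_+,K].$$
Restriction to $\mathcal S$ gives (4.2). ∎

The $H_j$ are conserved by the Lax flows, so they are in involution for both brackets. The brackets are not proportional. Indeed, $\{\varphi,\varphi\}_1=0$ by (2.3), whereas $\{\varphi,\varphi\}_2\neq0$ by (5.2) below, and both brackets generate the flows.

### B. Constrained sKP hierarchies

Let $n,m\ge1$. Let $A$ and $B$ be monic homogeneous superdifferential operators of orders $2n+m$ and $m$, and put $K=B^{-1}A$. This class contains the operators
$$K_++\sum_{i=1}^m\phi_iD^{-1}\psi_i$$
whose $\phi_i$ are annihilated by $B$. The csKP hierarchy of [4] is the case $m=1$, $B=\phi D\phi^{-1}$.

Define $\mathcal N$ and $\mathcal S$ by the same conditions on $K$ as before. The flows are
$$\frac{dA}{dt_j}=(BZB^{-1})_+A-AZ_+,\qquad \frac{dB}{dt_j}=(BZB^{-1})_+B-BZ_+,\qquad Z=K^{j/n}. \tag{4.3}$$
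They imply $dK/dt_j=[Z_+,K]$.

**Theorem 3.** *On $\mathcal S$, the hierarchy (4.3) is the potential form, with one odd potential, of a hierarchy in $2(n+m-1)$ free superfields that satisfies (4.2) with two compatible local brackets. For odd $m$ these brackets are polynomial. For even $m$ their only denominator is $D\varphi'$, where $\varphi'$ is the coefficient of $D^{m-1}$ in $B$. On invariants that depend only on $K$, the second bracket is given by (2.5).*

*Proof.* We start from the difference of two Gelfand–Dickey brackets, as in [9]. Write $\delta F=\operatorname{Str}(\delta A\,X_A+\delta B\,X_B)$, and let $Y_A,Y_B$ be the gradients of $G$. Put
$$\{F,G\}_\lambda=(-1)^m\operatorname{Str}\big(J_{A+\lambda B}(X_A)Y_A-J_B(X_B-\lambda X_A)(Y_B-\lambda Y_A)\big). \tag{4.4}$$
For $\lambda=0$ this is a Poisson bracket by (2.2). For general $\lambda$ it is the pullback of that bracket by $(A,B)\to(A+\lambda B,B)$. The two terms in $\lambda^2$ cancel, so (4.4) is a local pencil.

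Suppose that $F$ depends only on $K$, with gradient $X$. Then
$$X_A=(-1)^mXB^{-1},\qquad X_B=-(-1)^mKXB^{-1}.$$
For $\lambda=0$ the vector field of $F$ is
$$\delta A=(AXB^{-1})_+A-A(XK)_+,\qquad \delta B=(AXB^{-1})_+B-B(KX)_+ , \tag{4.5}$$
and so $\delta K=J_K(X)$. For general $\lambda$, replace $A$ and $K$ by $A+\lambda B$ and $K+\lambda$.

Taking $X=K^{j/n-1}$ shows that $H_j$ generates $d/dt_j+\lambda\,d/dt_{j-n}$. Taking $X=D^{-2n}c$ gives $\delta A=[c,A]$ and $\delta B=[c,B]$, which is the analogue of (3.2). The Lemma and the proof of Theorem 1(i) now apply, with gauge transformations acting on both $A$ and $B$. As before, $q$ denotes the generator of the transformations with constant $\chi$.

It remains to find free generators of $\ker q$. As coordinates on $\mathcal S$ take the coefficients of $K_+$, of $B$, and of
$$C=A-BK_+=BK_-,$$
which is an arbitrary homogeneous differential operator of order less than $m$. For each of these three operators $\sum p_iD^i$, a constant $\chi$ acts by $p_{2k}\to p_{2k}-p_{2k+1}\chi$. Thus $qp_{2k}=\pm p_{2k+1}$ and $qp_{2k+1}=0$.

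If $m$ is odd, let $w$ be the coefficient of $D^{m-1}$ in $B$. If $m$ is even, write $B=D^m+\varphi'D^{m-1}+a'D^{m-2}+\cdots$ and replace $a'$ by $w=Ra'$, with $R$ built from $\varphi'$. In both cases $qw=-1$.

Replace every other coordinate $p$ by $p+w\,qp$. This field is killed by $q$. The substitution is invertible, because $qp$ is either zero or, up to sign, a coordinate that is left unchanged. The proof ends as for Theorem 2. ∎

For $m=1$ the gauge $B=D$ gives the modified Lax operator of [4], whose second bracket was already known to be local. The new cases are $m=0$, treated in Theorem 2, and $m\ge2$.

## V. Conformal properties

We return to the generalized MR sKdV hierarchy. Evaluation at $\theta=0$ identifies $\mathcal A$ with the differential algebra generated by the component fields and $T^{-1}$.

On $\mathcal N$, the functional $\int_B\varepsilon\varphi$ has gradient $X=\partial^{1-n}\varepsilon$, and
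$$(KX)_+=\varepsilon\partial+\varepsilon_x+\varepsilon V_{2n-2},\qquad (XK)_+=\varepsilon\partial+(1-n)\varepsilon_x+\varepsilon V_{2n-2}.$$
Up to a gauge variation, it therefore generates
$$\delta_\varepsilon K=\big(\varepsilon\partial+\tfrac{1+n}2\varepsilon_x\big)K-K\big(\varepsilon\partial+\tfrac{1-n}2\varepsilon_x\big). \tag{5.1}$$
The coefficient of $D^{2n-3}$ gives
$$\Big\{\int_B\varepsilon\varphi,\ \varphi\Big\}_2=\varepsilon\varphi_x+2\varepsilon_x\varphi . \tag{5.2}$$
Taking $\varepsilon=\varepsilon(x)$, we see that $T$ is a Virasoro generator of central charge zero. A field $W$ is primary of weight $h$ if $\{\int\varepsilon T,W\}_2=\varepsilon W_x+h\varepsilon_xW$.

**Theorem 4.** *With $T$ inverted, $\mathcal W$ is freely generated by primary component fields: one of weight 1, three of weight 2, and four of each weight $3,\dots,n$. The coefficients of $L$ are expressed through these fields and one odd potential by (5.5). They cannot be expressed through primary fields alone.*

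*Proof.* We adapt the covariant expansion of [10,11], using $T$ to supply the connection. For $\varepsilon=\varepsilon(x)$, Eq. (5.1) says that $K$ maps densities of weight $h_0=(1-n)/2$ to densities of weight $h_0+n$. The operators $\theta$ and $\partial_\theta$ have weight zero.

Write $K$ in terms of $\partial$ and $\partial_\theta$. The coefficient of $\partial^{n-1}$ is then $n\Gamma=V_{2n-2}+\varphi\theta$. It has weight 1, because its $\varepsilon_{xx}$ term in (5.1) is proportional to $\binom n2+nh_0=0$. Hence
$$\mathbb D_h=\partial+\Gamma-\frac h2\frac{T_x}T$$
maps densities of weight $h$ to densities of weight $h+1$.

Put $\mathbb D^{[j]}=\mathbb D_{h_0+j-1}\cdots\mathbb D_{h_0}$ and $\mathbb D^{[0]}=1$. Since $\mathbb D^{[n]}=\partial^n+n\Gamma\partial^{n-1}+\cdots$, there is a unique expansion
$$K=\mathbb D^{[n]}+\sum_{j=2}^n(\alpha_j+\beta_j\partial_\theta)\,\mathbb D^{[n-j]},\qquad \beta_2=\varphi . \tag{5.3}$$
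By uniqueness, the superfields $\alpha_j$ and $\beta_j$ transform as densities of weight $j$.

A gauge transformation with $c=c_0+\theta c_1$ acts by
$$\Gamma\to\Gamma-c_x,\qquad \alpha_j\to\alpha_j-\beta_jc_1,\qquad \beta_j\to\beta_j .$$
So the weight zero field $\omega=T^{-1}\partial_\theta\alpha_2$ transforms as $\omega\to\omega-c_1$. The fields
$$\eta=\partial_\theta\Gamma-\omega_x,\qquad \beta_j,\qquad \gamma_j=\alpha_j-\beta_j\omega \tag{5.4}$$
are therefore gauge invariant and primary, of weights $1$, $j$ and $j$. Both $\eta$ and $\gamma_2$ are independent of $\theta$.

On $\mathcal S$ we have $\Gamma=\zeta\theta/n$, and (5.3) becomes
$$L=\mathbb D^{[n]}+\sum_{j=2}^n\big(\gamma_j+\beta_j(\partial_\theta+\omega)\big)\mathbb D^{[n-j]},\qquad \omega_x=-\eta-\frac\zeta n . \tag{5.5}$$
Thus $\omega$ and the components of the $\beta_j$ and $\gamma_j$ are free generators of $\mathcal A$, and $q=-\partial/\partial\omega$. Trading $\omega_x$ for $\eta$ gives the stated free generators of $\mathcal W$.

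Every primary field lies in $\mathcal W$ by Theorem 1(ii), whereas $qa_k\ne0$. This proves the last claim. ∎

A super Virasoro generator would have an odd component $G$ and an even component $\Lambda$, both having local brackets with $T$. They would satisfy
$$\Big\{\int\Lambda,\ T\Big\}_2=T_x,\qquad \Big\{\int eG,\ G\Big\}_2=\kappa\,e\Lambda+\kappa'e_{xx} \tag{5.6}$$
for all odd test functions $e(x)$, with constants $\kappa\neq0$ and $\kappa'$. The first relation says that $\int\Lambda$ generates translations. The second is the bracket of the supercurrent with itself.

**Theorem 5.** *For no $n\ge2$ does $\mathcal A$ contain such fields $G$ and $\Lambda$.*

No homogeneity is assumed, and $T^{-1}$ is allowed. The proof, given in the Appendix, exhibits two constant Lax operators that force opposite nonzero values of $\kappa'$.

## VI. Examples

### A. Manin–Radul super KdV hierarchy

For $L=\partial^2+\varphi D+a$, the flow $t=t_3$ is
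$$4\varphi_t=(\varphi_{xx}+3\varphi D\varphi+6a\varphi)_x,\qquad 4a_t=(a_{xx}+3\varphi Da+3a^2)_x .$$
Write $a=v+\theta\psi$, and set
$$\omega=\frac{\psi+\zeta_x/2}T,\qquad \eta=-\frac\zeta2-\omega_x,\qquad u=v-\zeta\omega .$$
The field $u$ differs from $\gamma_2$ by a function of $T$ and its derivatives, so $u,T,\zeta,\eta$ freely generate $\mathcal W$. Substitution gives, with $S=3(2u+T)$,
$$\begin{aligned}
4T_t&=(T_{xx}+ST)_x,\qquad\qquad 4\zeta_t=(\zeta_{xx}+S\zeta)_x,\\
4\eta_t&=\big(\eta_{xx}+S\eta+3T^{-1}(T_x\eta)_x\big)_x,\\
4u_t&=u_{xxx}+6uu_x-3(\zeta_x\eta)_x+3T^{-1}\zeta(T_x\eta)_x .
\end{aligned} \tag{6.1}$$

The brackets are most easily found in matrix form. Since $D^{-1}=\theta+\partial_\theta\partial^{-1}$, the part of $P$ that is polynomial in $\partial$ equals $P_++(\operatorname{sres}P)\theta$. When $\operatorname{sres}[X,K]=0$, using it in place of $P_+$ changes $J_K(X)$ only by a gauge variation. We may therefore use the matrix Gelfand–Dickey bracket [11] for the $gl(1|1)$ spanned by $1,\theta,\partial_\theta,\theta\partial_\theta$. The supertrace is $\operatorname{str}(\alpha+\beta\partial_\theta)=\partial_\theta\beta$.

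In the gauge $\Gamma=\theta\eta$, $\omega=0$, we have
$$K=(\partial+\theta\eta)^2+M,\qquad M=u+\varphi\partial_\theta .$$
Write $Y'=[\partial+\theta\eta,Y]$, and let
$$\delta F=\int(\delta u\,F_u+\delta T\,F_T+\delta\zeta\,F_\zeta+\delta\eta\,F_\eta).$$
The gradient of $F$ with respect to $M$ is
$$Y_F=F_T-F_u-\theta F_\zeta+\Big(\frac{\partial F_\eta+\zeta F_u}T+\theta F_u\Big)\partial_\theta .$$
It satisfies $[M,Y_F]=-\varphi F_\zeta-(\partial F_\eta)\partial_\theta$.

The matrix Hamiltonian map is
$$2\,\delta M=Y'''+MY'+Y'M+(MY+YM)'+[M,Z],\qquad Z'=[M,Y].$$
Its last term becomes local after an integration by parts, and we obtain
$$\begin{aligned}
\{F,G\}_1&=2\int\operatorname{str}(Y_F'Y_G),\\
\{F,G\}_2&=\frac12\int\operatorname{str}\Big[\big(Y_F'''+MY_F'+Y_F'M+(MY_F+Y_FM)'\big)Y_G\Big]+\frac12\int T(F_\eta G_\zeta+F_\zeta G_\eta).
\end{aligned} \tag{6.2}$$
The Hamiltonian $H_3=\frac14\int T(2u+T)$ has $Y_{H_3}=M/2$, and the second bracket reproduces (6.1). These are the local counterparts of the structures in [2,3].

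### B. Super AKNS hierarchy

For $L=\partial+\phi D^{-1}\psi$ we have $n=m=1$, $B=D-(D\phi)/\phi$ and $C=\phi\psi$. The generators given by Theorem 3 are
$$z=-\phi_x/\phi,\qquad C=\phi\psi .$$
Up to a sign these are the super two-boson fields, in agreement with [4].

## VII. Concluding remarks

The nonlocality of $\Theta$ is caused by one odd constant, the one that remains when the subleading coefficient is gauged away. Factoring it out makes both Hamiltonian structures local in every order. In particular, they are defined for periodic values of the new fields, while the potential $w$ may have odd monodromy.

The results also explain the difficulty noted in [4]. The super Virasoro generator sought there does not exist in the generalized MR sKdV algebra. The primary decomposition does exist, but it needs the potential $\omega$.

The free generators require $T\neq0$, although Theorem 1 does not. We have not decided whether a different choice of free generators makes both brackets polynomial for even $m$. Theorems 4 and 5 concern $m=0$ only, and the conformal structure for even $m\ge2$ remains open.

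## Appendix: Proof of Theorem 5

Suppose that $G$ and $\Lambda$ exist. By Theorem 1(ii) they lie in $\mathcal W$.

**Two constant backgrounds.** For $\xi>0$ define
$$f_+(k)=\prod_{j=0}^{n-1}\big(k-(n-1-2j)\xi\big),\qquad g(k)=\prod_{j=0}^{n-2}\big(k-(n-2-2j)\xi\big),\qquad f_-(k)=k\,g(k).$$
Both $f_\pm$ are monic of degree $n$, with no $k^{n-1}$ term. Put
$$L_\pm=L_1(\partial)+\theta\partial_\theta\big(L_2(\partial)-L_1(\partial)\big),\qquad (L_1,L_2)=(f_\pm,f_\mp).$$
Since $\theta\partial_\theta=\theta D$, these operators lie in $\mathcal S$. Their odd component fields vanish.

The squares of the roots of $f_+$ sum to $\frac13n(n^2-1)\xi^2$, and those of $f_-$ sum to $\frac13n(n-1)(n-2)\xi^2$. Hence
$$T(L_\pm)=\pm\tbinom n2\xi^2\neq0. \tag{A1}$$

The polynomial $g(k)$ divides $f_-(k)$, $f_+(k+\xi)$ and $f_+(k-\xi)$. So for either sign, each of the pairs
$$\big(L_1(k),\,L_2(k+\xi)\big),\qquad \big(L_2(k),\,L_1(k+\xi)\big) \tag{A2}$$
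has a common factor of degree $n-1$.

**The vector field of $G$.** The brackets are differential expressions in the test function. We may therefore take $e=e_0e^{\xi x}$, with $e_0$ an odd constant.

At $L=L_\pm$, the vector field of $\int eG$ is $Y=PL-LQ$, where $P=(L\hat X)_+$ and $Q=(\hat XL)_+$. These operators are even and linear in $e$, and the background has constant numerical coefficients. They must have the form
$$P=e\big(\theta p_1(\partial)+\partial_\theta p_2(\partial)\big),\qquad Q=e\big(\theta q_1(\partial)+\partial_\theta q_2(\partial)\big),$$
with numerical polynomials $p_i,q_i$. We have
$$\theta L=\theta L_1,\qquad L\theta=\theta L_2,\qquad \partial_\theta L=\partial_\theta L_2,\qquad L\partial_\theta=\partial_\theta L_1 .$$
It follows that $Y=e\big(\theta y_1(\partial)+\partial_\theta y_2(\partial)\big)$, where
$$y_1=p_1(k)L_1(k)-q_1(k)L_2(k+\xi),\qquad y_2=p_2(k)L_2(k)-q_2(k)L_1(k+\xi).$$

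Because $Y$ is tangent to $\mathcal N$, we have $\deg y_1\le n-1$ and $\deg y_2\le n-2$. The common factor of the second pair in (A2) then forces $y_2=0$.

The common factor of the first pair divides both $y_1$ and $L_1(k)-L_2(k+\xi)$. The latter has degree exactly $n-1$, so $y_1$ is a constant multiple of it. Thus $Y$ is a multiple of the gauge variation $[e\theta,L]$, and it annihilates $G$. The second relation in (5.6) now gives
$$\kappa\,\Lambda(L_\pm)+\kappa'\xi^2=0\qquad\text{for all }\xi>0. \tag{A3}$$

**The value of $\Lambda$.** Put $E=\Lambda-T$. By (5.2) and the first relation in (5.6), $\{\int E,T\}_2=0$.

Set the odd component fields to zero. Let $W_i$ be the even generators of Theorem 4, with weights $h_i$, and let $E_i$ be the variational derivative of $\int E$ with respect to $W_i$. By antisymmetry,
$$\int\sum_iE_i(\varepsilon W_{i,x}+h_i\varepsilon_xW_i)=0$$
for all $\varepsilon$. Equivalently,
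$$\sum_iE_iW_{i,x}=\partial\sum_ih_iW_iE_i .$$

Let $E^0(W)$ be the part of $E$ without derivatives. Comparing the terms with exactly one $x$-derivative shows that
$$E^0-\sum_ih_iW_i\frac{\partial E^0}{\partial W_i}$$
is constant. Along each family $L_\pm$, the field $W_i$ is independent of $x$ and proportional to $\xi^{h_i}$. Hence $E^0-\xi\,dE^0/d\xi$ is constant, and $E(L_\pm)$ is an affine function of $\xi$.

By (A1), the coefficient of $\xi^2$ in (A3) gives
$$\kappa'=\mp\kappa\tbinom n2$$
for both signs. This contradicts $\kappa\neq0$. ∎
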